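\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\title{Closed-loop Measures for Quantum Probabilities:\\ the Exact Total Weight from Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{Rave} the transition probabilities of a finite-dimensional system were written as sums of Bargmann invariants over closed loops of any fixed length. We determine when loops of all lengths fit together into one countably additive measure, allowing infinite dimension and unbounded Hamiltonians. For every self-adjoint Hamiltonian in a countable basis, and for every Hamiltonian bounded below in a continuous representation, the \textit{total weight} of the loops of a state $\psi$ over a time $T$ is exactly $\|e^{TA}|\psi|\,\|^2$. Here $A$ is the modulus of the off-diagonal part of the Hamiltonian. The measure exists if and only if this number is finite. Consequently, Cameron's obstruction to a Feynman measure extends to a classification of all Hamiltonians bounded below. For squeezing and for the square well, the measure exists up to an explicit critical time and no longer.
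\end{abstract}

\section{Introduction}

A quantum probability is an amplitude multiplied by its conjugate. When both factors are expanded over intermediate states, each term goes out along one sequence of states and comes back along another. Rave \cite{Rave} identified these terms as Bargmann invariants \cite{Bargmann} and argued that closed loops are the basic objects of quantum probability. The same weights form the decoherence functional of \cite{GH}.

If loops are basic, their weights should come from a single measure, independent of how many intermediate states are inserted. Lonigro \textit{et al.} \cite{Lonigro} proved that such a measure exists in finite dimension over a finite time. Dowker, Johnston and Surya \cite{DJS} showed that the extension generically fails over infinitely many discrete steps. Cameron \cite{Cameron} had shown that there is no Feynman measure for the free particle.

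Other constructions concern single paths; see \cite{Jefferies} for the general framework. Thomas \cite{Thomas} treated finite sets. Maslov and Chebotarev \cite{MC} treated potentials that are Fourier transforms of finite measures. G\"uneysu and Keller \cite{GK} treated infinite graphs, and proved $|e^{-\ii tH}|\le e^{tA}$ entrywise under a hypothesis that amounts to boundedness of the hopping matrix $A$. For bounded generators, the least positive semigroup dominating a given one is also known \cite{Derndinger,BG}, and in that case our formula follows from it.

These existence results all start from a Hamiltonian already known to act by jumps. They leave open whether a more singular Hamiltonian could have a loop measure, with paths that drift, jump infinitely often, or escape to infinity and return.

In this paper we rule out all these possibilities when the basis is countable or the energy is bounded below. We obtain a \textit{necessary and sufficient} condition for each individual state and time, together with the exact total variation. No assumption is made on the form or domain of the Hamiltonian, or on the regularity of the state.

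\section{Closed Loops and Their Total Weight}

Let the Hilbert space be $L^2(X,\mu)$, with $(X,\mu)$ a $\sigma$-finite standard Borel space. This covers any complete set of commuting observables, and countable $X$ corresponds to an orthonormal basis. Let $H$ be self-adjoint, let $U_t=e^{-\ii tH}$, and let $P_E$ be multiplication by the indicator of $E\subset X$. Partitions of $X$ are always finite and measurable.

Given times $0=t_0<\dots<t_n=T$ and a partition of $X$ at each time, a sequence of cells $\alpha=(E_0,\dots,E_n)$ defines
\begin{equation}
C_\alpha=P_{E_n}U_{t_n-t_{n-1}}\cdots P_{E_1}U_{t_1}P_{E_0}.
\end{equation}
The loop that leaves along $\alpha$ and returns along $\beta$ has weight
\begin{equation}
\Gamma(\alpha,\beta)=\langle C_\beta\psi,C_\alpha\psi\rangle ,
\end{equation}
which vanishes unless the last cells agree. For $\psi=|i\rangle$ and one-point cells, $\Gamma$ is a Bargmann invariant, and the loops ending at $f$ sum to $P_{fi}=|\langle f|U_T|i\rangle|^2$. This is the decomposition of \cite{Rave}, with the evolution divided among the steps and the return steps carrying $U^\dagger$.

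A \textit{loop measure} is a countably additive complex measure on the product $\sigma$-algebra of $X^{[0,T]}\times X^{[0,T]}$ that gives each cylinder set $(\alpha,\beta)$ the weight $\Gamma(\alpha,\beta)$. The \textit{total weight} is
\begin{equation}
W_T(\psi)=\sup\sum_{\alpha,\beta}|\Gamma(\alpha,\beta)|,
\end{equation}
where the supremum is over all times and partitions.

We need some standard lattice notions \cite{Schaefer}, with infinite values allowed. Inequalities between functions hold almost everywhere, suprema are essential suprema, and $\|g\|=\infty$ if $g\notin L^2$. Sets of the form $\{u\in L^2:|u|\le g\}$ are weakly closed.

Call a map $M$ on $[0,\infty]$-valued functions \textit{positive} if it is additive, positively homogeneous, and preserves increasing limits. Sums, products and upward directed suprema of positive maps are positive. Dominated convergence holds: if $g,Mg\in L^2$, $|u_k|\le g$ and $u_k\to0$ almost everywhere, then $\|M|u_k|\,\|\to0$. The \textit{off-diagonal part} of $M$ is the supremum over partitions
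\begin{equation}
M^\circ=\sup_{\cP}\sum_{E\ne E'\in\cP}P_EMP_{E'} .
\end{equation}

The modulus of a bounded operator $B$ is $|B|g=\sup\{|Bu|:u\in L^2,\ |u|\le g\}$. It is positive. Additivity follows by splitting $u$ and from $|Bu_1|+|Bu_2|=\sup_\vartheta|B(u_1+e^{\ii\vartheta}u_2)|$, and increasing limits are handled by truncating $u$. Approximation by simple functions gives
\begin{equation}\label{RK}
|B|\,|u|=\sup_{\cP}\sum_{E\in\cP}|BP_Eu| .
\end{equation}

Call $u$ \textit{tame} if $au$ lies in the domain $D(H)$ for every bounded function $a$. Let $Z$ be the essential union of the supports of tame vectors. Define $|H|$ like $|B|$, using only tame $u$. This map is again positive, because $a\mapsto Hau$ is bounded by the closed graph theorem, so that truncations converge weakly. The \textit{hopping operator} is the positive map
\begin{equation}
Ag=\begin{cases}|H|^\circ g,& g=0\text{ outside }Z,\\ \infty,&\text{otherwise,}\end{cases}
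\qquad\text{and}\qquad e^{tA}=\sum_{k\ge0}\frac{t^kA^k}{k!}.
\end{equation}
In a basis, $A$ is a matrix. If $|x\rangle\in D(H)$, then $A_{xx}=0$ and $A_{yx}=|H_{yx}|$ for $y\neq x$. If $|x\rangle\notin D(H)$, column $x$ is infinite.

\section{Loop Measures from Unitarity}

\subsection{Statement of Theorem}

\textbf{Theorem.} \textit{Let $H$ be self-adjoint on $L^2(X,\mu)$. Suppose that $X$ is countable, or that $H$ is bounded below. Then for every unit vector $\psi$ and every $T>0$,}
\begin{equation}\label{main}
\boxed{\;W_T(\psi)=\big\|e^{TA}|\psi|\,\big\|^2\;}
\end{equation}
\textit{as an identity in $[1,\infty]$, where $|\psi|$ is the pointwise modulus. A loop measure exists if and only if this number is finite. It is then unique and has total variation $W_T(\psi)$.}

\textit{Moreover, there are a real function $V$ and an operator $K$, with $|Kv|\le A|v|$, such that}
\begin{equation}\label{dyson}
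U_tv=\sum_{k\ge0}(-\ii)^k\int_{0<s_1<\dots<s_k<t}e^{-\ii(t-s_k)V}K\cdots Ke^{-\ii(s_2-s_1)V}Ke^{-\ii s_1V}v\;ds
\end{equation}
\textit{whenever $e^{tA}|v|\in L^2$.}

\medskip
\noindent\textit{In words:} Loops of finite total weight can only be made of waiting and of finitely many jumps. Their total weight is found by deleting the diagonal of $H$, deleting all phases, and exponentiating what is left.

\medskip
The hypothesis cannot be dropped. For $H=-\ii\,d/dx$ on $L^2(\mathbb R)$ the evolution is a translation and $W_T=1$. But no nonzero vector is tame, so the right side of \eqref{main} is infinite.

\subsection{Proof}

Steps 1 and 2 hold for every self-adjoint $H$ and give ``$\le$'' in \eqref{main}. Steps 3--5 give the reverse inequality. We fix an ultrafilter on the set of partitions that refines the order of refinement, and write $\lim_\cP$ for weak limits along it.

\paragraph{Step 1: Reduction to a positive semigroup.}
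Following the construction of modulus semigroups \cite{BG}, put $m_0=I$ and
\begin{equation}
m_t=\sup_{0=t_0<\dots<t_n=t}|U_{t_n-t_{n-1}}|\cdots|U_{t_1}|,
\qquad \|v\|_t=\big\|m_t|v|\,\big\| .
\end{equation}
The supremum is directed because $|U_{s+t}|\le|U_s||U_t|$. Hence $m_t$ is positive, $m_{s+t}=m_sm_t$, and $|U_t|\le m_t$. Unitarity gives $\|m_tg\|\ge\|g\|$, so $\|v\|_t$ is nondecreasing in $t$.

Refining the last partition increases $\sum|\Gamma(\alpha,\beta)|$ to $\|\sum_\alpha|C_\alpha\psi|\,\|^2$. Refine the earlier partitions in turn, using \eqref{RK}, and then refine the times. This gives
\begin{equation}\label{Wm}
\sup\sum_\alpha|C_\alpha\psi|=m_T|\psi|,\qquad W_T(\psi)=\|\psi\|_T^2 .
\end{equation}
In particular $\|\cdot\|_t$ is a supremum of continuous seminorms, so its balls are closed and convex in $L^2$. Rescaling the times shows in the same way that $t\mapsto\int g\,m_th$ is lower semicontinuous for $g,h\ge0$.

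A complex measure has finite variation, so a loop measure requires $W_T<\infty$. Conversely, suppose $W_T<\infty$. Define $G_\alpha$ like $C_\alpha\psi$, with $m_t$ and $|\psi|$ in place of $U_t$ and $\psi$. The weights $\Lambda(\alpha,\beta)=\int G_\alpha G_\beta$ are nonnegative, are consistent under refinement, and sum to $W_T$. Their one-coordinate marginals are countably additive, and hence inner regular. The compactness proof of Kolmogorov's theorem therefore extends $\Lambda$ to a finite measure. Since $|\Gamma|\le\Lambda$ on the cylinder algebra, $\Gamma$ also extends, uniquely, and its total variation is $W_T$.

\paragraph{Step 2: The upper bound.}
Let $\mathcal I=\{v\in L^2:A|v|\in L^2\}$, with norm $\|v\|+\|A|v|\,\|$, and let $\mathcal T$ be the set of its tame elements. Every $v\in\mathcal I$ vanishes outside $Z$, so it can be truncated to tame vectors. By dominated convergence, $\mathcal T$ is dense in $\mathcal I$.

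For $u\in\mathcal T$ define
\begin{equation}
Ku=\lim_\cP\sum_{E\ne E'}P_EHP_{E'}u,\qquad Lu=Hu-Ku=\lim_\cP\sum_EP_EHP_Eu .
\end{equation}
Then $|Ku|\le A|u|$, and $K$ extends to $\mathcal I$ with the same bound. The operator $L$ is symmetric and commutes with every $P_E$. Thus $\bar v\,Lu=\overline{Lv}\,u$ pointwise for $u,v\in\mathcal T$, and $L$ is multiplication by a real function $V$.

If $u\in\mathcal T$, then $e^{-\ii sV}u\in\mathcal T$. Differentiating $U_{t-s}e^{-\ii sV}u$ in $s$ gives
\begin{equation}\label{duhamel}
U_tu=e^{-\ii tV}u-\ii\int_0^tU_{t-s}Ke^{-\ii sV}u\,ds .
\end{equation}
By density this holds on $\mathcal I$. If $e^{tA}|v|\in L^2$, we may iterate it, the integrands being continuous by dominated convergence. The $k$th remainder has norm at most $t^k\|A^k|v|\,\|/k!$, which tends to zero.

This proves \eqref{dyson}, and hence $|U_tv|\le e^{tA}|v|$. Applying that bound on successive time intervals gives $m_T|\psi|\le e^{TA}|\psi|$ whenever the latter is in $L^2$. So ``$\le$'' holds in \eqref{main}.

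\paragraph{Step 3: There is no drift.}
The operator $d_t=\lim_\cP\sum_EP_EU_tP_E$ commutes with every $P_E$. It is therefore multiplication by a function, with $|d_t|\le1$. Put $R_t=|U_t|^\circ$. For $u,g\in L^2$ with $g\ge0$,
\begin{equation}\label{three}
|(U_t-d_t)u|\le R_t|u|,\qquad
|d_t|g+R_tg\le m_tg,\qquad
\int(1-|d_t|^2)g^2\le\|R_tg\|^2 .
\end{equation}
The first bound holds for each partition and survives the limit. For the second, note that $|d_t|g\le\sum_EP_Em_tP_Eg$ for each partition, and add the off-diagonal terms. For the third, put $N=U_t-d_t$ and use unitarity:
\[
\|P_Eg\|^2=\|d_tP_Eg\|^2+2\,\mathrm{Re}\langle d_tg,P_ENP_Eg\rangle+\|NP_Eg\|^2 .
\]
On summing over $E$, the middle term has limit zero. The last is at most $\|\sum_E|NP_Eg|\,\|^2\le\|R_tg\|^2$.

Let $Y$ be the essential union of the supports of all $v$ with $\|v\|_\tau<\infty$ for some $\tau>0$. We claim that
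\begin{equation}\label{nodrift}
d_t\to1\ \text{ locally in measure on $Y$ as } t\downarrow0 .
\end{equation}
For countable $X$ this is immediate, since $d_t(x)=\langle x|U_t|x\rangle$. This claim is the only place where the hypothesis of the theorem is used.

Suppose then that $H$ is bounded below. Adding a constant, we may take $H\ge0$. The idea is that finite weight makes certain return amplitudes nearly real, while a one-sided spectrum permits this only at low energy. It is modelled on Rajchman's theorem that one-sided decay of the Fourier coefficients of a measure implies two-sided decay.

Let $\|v\|_\tau<\infty$ and $0<\epsilon\le\tau/3$, and put
\begin{equation}\label{avg}
u=\frac1\epsilon\int_0^\epsilon U_sv\,ds\in D(H),
\qquad\text{so that}\qquad
U_tu-u=\frac1\epsilon\Big(\int_\epsilon^{\epsilon+t}-\int_0^t\Big)U_sv\,ds .
\end{equation}
We have $\|U_sv\|_r\le\|v\|_{r+s}$, and the balls of $\|\cdot\|_r$ are closed and convex. With $C=2\|v\|_\tau$ it follows that $\|u\|_{2\epsilon}\le C$, and that $\|U_tu-u\|_\epsilon\le Ct/\epsilon$ for $t\le\epsilon$.

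Fix a strictly positive unit vector $\phi_0$. By the Radon--Nikodym theorem there is $\phi:X\to[0,\infty]$ with
\[
\int\phi g=\int_0^\epsilon\Big(\int\phi_0\,m_sg\Big)ds\qquad\text{for all }g\ge0 .
\]
Here $\phi>0$, because $m_sg\neq0$ when $g\ne0$. Also $\int\phi|w|\le\epsilon\|w\|_\epsilon$ for every $w$, so $J=\int\phi|u|$ is finite. The semigroup law and the preceding bounds give, for $t\le\epsilon$,
\begin{equation}\label{two}
\int\phi\,m_t|u|\le J+Ct,\qquad \int\phi\,|U_tu-u|\le Ct .
\end{equation}

Let $\theta=u/|u|$ where $u\ne0$, and $\theta=0$ elsewhere. For any partition put $z_{EE'}=\int_E\phi\,\bar\theta\,U_tP_{E'}u$. By \eqref{two},
\[
\sum|z_{EE'}|\le J+Ct,\qquad \sum\mathrm{Re}\,z_{EE'}\ge J-Ct .
\]
Since $(\mathrm{Im}\,z)^2\le2|z|(|z|-\mathrm{Re}\,z)$, the Cauchy--Schwarz inequality gives $\sum|\mathrm{Im}\,z_{EE'}|\le C_1\sqrt t$, with $C_1$ independent of the partition. Uniform approximation by simple functions then yields
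\[
\Big|\mathrm{Im}\int b\,\phi\,\bar\theta\,U_t(b'u)\Big|\le C_1\sqrt t
\]
for all real functions $b,b'$ bounded by $1$.

Put $\xi=\min(\phi,|u|)$ and $w=a\xi\theta$, where $a$ is any function with values $\pm1$. Choosing $b=a\xi/\phi$ and $b'=a\xi/|u|$ on the support of $u$ gives $|\mathrm{Im}\langle w,U_tw\rangle|\le C_2\sqrt t$. After enlarging $C_2$, this holds for all $t>0$, uniformly in $a$.

The spectral measure $\sigma$ of $w$ lives on $[0,\infty)$, and
\[
\int\frac{\lambda}{s^2+\lambda^2}\,d\sigma(\lambda)
=-\int_0^\infty e^{-st}\,\mathrm{Im}\langle w,U_tw\rangle\,dt\le C_2s^{-3/2}.
\]
The integrand on the left is nonnegative. Integrating over $s\ge1/t$ gives $\int\arctan(\lambda t)\,d\sigma\le2C_2\sqrt t$. Since $1-\cos y\le3\arctan y$ for $y\ge0$, we obtain
\[
\|\xi\|^2-\mathrm{Re}\langle w,U_tw\rangle\le6C_2\sqrt t .
\]
Average over independent signs $a$ on the cells of a partition, and take $\lim_\cP$. The result is
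\[
\int\xi^2(1-\mathrm{Re}\,d_t)\le6C_2\sqrt t ,
\]
which proves \eqref{nodrift} on the support of $u$. As $u\to v$ when $\epsilon\to0$, countably many such supports exhaust $Y$.

\paragraph{Step 4: Waiting loses no weight.}
We show that
\begin{equation}\label{zeno}
m_tg\ge g\qquad\text{whenever } g\ge0,\ \|g\|_\tau<\infty,\ 0<t<\tau .
\end{equation}
Both $g$ and $h=m_tg$ lie in $L^2$ and vanish outside $Y$. Put $\delta=t/n$ and
\[
g_k=|d_\delta|^kg,\qquad h_k=m_{t-(k+1)\delta}R_\delta g_k\quad(0\le k<n).
\]
Thus $h_k$ is the contribution of paths that first move at step $k$. The second inequality in \eqref{three} gives $m_{t-k\delta}g_k\ge m_{t-(k+1)\delta}g_{k+1}+h_k$. Telescoping,
\begin{equation}\label{tele}
h\ge g_n+\sum_{k<n}h_k .
\end{equation}
The third inequality in \eqref{three} gives
\[
\|g_k\|^2-\|g_{k+1}\|^2\le\|R_\delta g_k\|^2\le\|h_k\|^2 .
\]

Now compare different times for the first move. For $1\le j\le k$ we have $g_{k-j}\ge g_k$, so $h_{k-j}\ge m_{j\delta}h_k\ge|d_{j\delta}|h_k$. Fix an integer $l$ and put $S=1+\sum_{j=1}^l|d_{j\delta}|$. Then \eqref{tele} implies $h_k\le h/S$ for $k\ge l$. Using \eqref{tele} once more, $\sum_{k\ge l}h_k^2\le h^2/S$. Therefore, for $n>l$,
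\[
\|g\|^2-\|g_n\|^2\le\int(1-|d_\delta|^{2l})g^2+\int\frac{h^2}{S}.
\]
By \eqref{nodrift}, the right side tends to $\|h\|^2/(l+1)$ as $n\to\infty$. Since $l$ is arbitrary and $0\le g_n\le g$, we get $g_n\to g$ in $L^2$. Now \eqref{zeno} follows from \eqref{tele}.

\paragraph{Step 5: The lower bound.}
Keep $g,t,\tau$ as in \eqref{zeno}. Apply \eqref{zeno} to each $P_Eg$ and add the off-diagonal terms. This gives $m_tg\ge g+R_tg$. Applying this in turn to $m_{k\delta}g\ge g$, with time $\delta=t/n$, gives $m_{(k+1)\delta}g\ge m_{k\delta}g+R_\delta g$. Hence
\begin{equation}\label{super}
g+nR_{t/n}\,g\le m_tg\qquad(n\ge1).
\end{equation}

We next show that $Y\subset Z$. Take $u$ from \eqref{avg}, a function $a$ with $|a|\le1$, and $\delta=\epsilon/n$. Then
\[
(U_\delta-I)au=a(U_\delta-I)u+[U_\delta-d_\delta,a]u .
\]
By \eqref{three} and \eqref{super}, the norm of this vector is at most $\delta\,(\|Hu\|+2\|u\|_\epsilon/\epsilon)$. Fatou's lemma in the spectral representation gives $au\in D(H)$. So $u$ is tame, and the supports of these vectors exhaust $Y$.

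Now let $w$ be tame with $|w|\le P_Eg$. Outside $E$, \eqref{three} and \eqref{super} give
\[
n|U_{t/n}w|\le nR_{t/n}P_Eg\le m_tP_Eg .
\]
Outside $E$ we also have $\ii nU_{t/n}w\to tHw$ in $L^2$. Hence $t|H|P_Eg\le m_tP_Eg$ outside $E$, while $g\le m_tP_Eg$ on $E$ by \eqref{zeno}. Sum over the cells of a partition and take the supremum. Since $g$ vanishes outside $Z$, the result is
\[
g+tAg\le m_tg .
\]
Iteration gives $(I+tA/n)^ng\le m_tg$, and monotone convergence gives $e^{tA}g\le m_tg$.

If $W_T(\psi)<\infty$, take $g=|\psi|$ and $\tau=T$. Then $\|e^{tA}|\psi|\,\|\le\|\psi\|_T$ for all $t<T$, and we let $t\uparrow T$. With \eqref{Wm} this proves ``$\ge$'' in \eqref{main}, which is trivial if $W_T(\psi)=\infty$. \hfill$\square$

\subsection{Interpretation}

In a basis the measure is explicit. Suppose $\psi=|i\rangle$ has finite total weight, and apply \eqref{dyson} between successive insertion times. A path $\omega$ that visits $i=x_0,x_1,\dots,x_k$, jumping at times $s_1<\dots<s_k$, carries the amplitude
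\begin{equation}\label{amp}
\exp\Big(-\ii\int_0^TH_{\omega(s)\omega(s)}\,ds\Big)\prod_{j=1}^k(-\ii H_{x_jx_{j-1}})\,ds_j .
\end{equation}
A loop carries one such amplitude times the conjugate of another with the same endpoint. Writing $\gamma$ for its phase, we obtain the absolutely convergent form of the decomposition in \cite{Rave}:
\begin{equation}
P_{fi}=\int_{\text{loops through }f}\cos\gamma\;d|\Gamma|,
\qquad
\int_{\text{loops through }f}d|\Gamma|=\big((e^{TA})_{fi}\big)^2 .
\end{equation}
Summing over $f$ expresses the total weight as a count of closed walks:
\begin{equation}\label{walks}
W_T(|i\rangle)=\sum_{k\ge0}\frac{(2T)^k}{k!}(A^k)_{ii}.
\end{equation}
If all basis vectors lie in $D(H)$, then $A$ is symmetric and \eqref{walks} also holds when the sum diverges.

The same criterion decides the extension problem of \cite{DJS} in our setting. That problem asks whether the set function $\alpha\mapsto C_\alpha\psi$ extends to a countably additive vector measure. If $W_T<\infty$ it does, because its squared norm is dominated by a marginal of $\Lambda$. Conversely, a vector measure is bounded, so $\|\sum c_\alpha C_\alpha\psi\|$ is uniformly bounded for $|c_\alpha|\le1$. Refining the last partition and choosing $c_\alpha$ to cancel the phases then bounds $W_T$.

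\subsection{Implications of the Weight Formula}

First, the theorem classifies the Hamiltonians for which the loop picture is always available.

\medskip
\noindent\textbf{Corollary 1.} \textit{Under the hypothesis of the theorem, every state has a loop measure for some $T>0$ if and only if $H=V+K$, where $V$ is a real multiplication operator and $K$ is a bounded self-adjoint operator whose modulus $|K|$ is bounded on $L^2$. Then $W_T(\psi)\le e^{2T\|\,|K|\,\|}$ for all $\psi$ and $T$.}

\medskip
\noindent\textit{Proof.} If every state has finite weight for some $T$, then $A$ maps nonnegative elements of $L^2$ into $L^2$. Being positive, it is bounded. Step 2 then gives a bounded symmetric $K$ with $|K|\le A$, and differentiating \eqref{duhamel} gives $H=V+K$. Conversely, if $H=V+K$, every vector in the domain of $V$ is tame and $A\le|K|$. \hfill$\square$

\medskip
Thus bounded hopping, as assumed in \cite{GK}, is necessary if all states are to have loop measures.

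The same is true of the condition in \cite{MC}. Consider $H=p^2+v(x)$ in the momentum representation, with $v$ real and bounded. By Corollary 1, all states have loop measures exactly when $v(x)$ has bounded modulus in this representation. That modulus is positive and commutes with translations of momentum, so if it is bounded it is convolution with a finite measure. Hence the condition holds \textit{if and only if} $v$ is the Fourier transform of a finite measure.

Second, Cameron's obstruction requires no knowledge of the propagator, and it affects every state.

\medskip
\noindent\textbf{Corollary 2.} \textit{Let $H$ be bounded below on $L^2(\mathbb R^d)$. Suppose that the functions in $D(H)$ lie locally in a fixed Sobolev space of positive order. Then no state has a loop measure in the position representation, for any $T>0$.}

\medskip
\noindent\textit{Proof.} Let $u$ be tame and let $\chi$ be a smooth cutoff. By the closed graph theorem, the Sobolev norm of $e^{\ii k\cdot x}\chi u$ is bounded in $k$. This forces $\chi u=0$. So $Z$ is null and $A|\psi|=\infty$. \hfill$\square$

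\medskip
This applies to the usual Schr\"odinger operators, including those with magnetic fields or with fractional or relativistic kinetic energy.

Finally, the measure can exist for a while and then cease to exist. Take the number basis of an oscillator, $\psi=|0\rangle$, and $H=\Omega\,\hat a^\dagger\hat a+H_1$ with $\Omega,\kappa>0$. Equation \eqref{walks} and the standard vacuum amplitudes for displacement and squeezing give
\begin{equation}
\begin{array}{ll}
H_1=\kappa(\hat a+\hat a^\dagger): & W_T=e^{2\kappa^2T^2},\\[4pt]
H_1=\tfrac12\kappa(\hat a^2+\hat a^{\dagger2}): & W_T=(\cos2\kappa T)^{-1/2}\quad\text{for }T<\pi/(4\kappa).
\end{array}
\end{equation}
In the second case there is no loop measure for $T\ge\pi/(4\kappa)$. For $H_1=\kappa(\hat a+\hat a^\dagger)^4$ we have $\|A^k|n\rangle\|\ge\kappa^k\sqrt{(4k)!}\ge\kappa^k(k!)^2$. So no state of the quartic oscillator has a loop measure in this basis at any positive time.

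A critical time also occurs for a square well of depth $v_0$ and half-width $\ell$ on the line, in the momentum representation. This potential lies outside the class of \cite{MC}. Here $A$ is convolution with $v_0|\sin k\ell|/(\pi|k|)$. From $|\sin y|=\frac4\pi\sum_{j\ge1}\frac{1-\cos2jy}{4j^2-1}$ and Frullani's integral, $A$ acts in position space as multiplication by
\[
q(x)=\frac{4v_0}{\pi^2}\sum_{j\ge1}\frac{\log|1-4j^2\ell^2/x^2|}{4j^2-1}.
\]
For a Gaussian wave packet, the Fourier transform $\chi$ of $|\psi|$ has Gaussian modulus, and
\[
W_T=\sum_{k\ge0}\frac{(2T)^k}{k!}\int q^k|\chi|^2 .
\]
Every term is nonnegative, so this sum lies between $\int\cosh(2Tq)|\chi|^2$ and $\int e^{2T|q|}|\chi|^2$. Near the origin, $q(x)=\frac{4v_0}{\pi^2}\log\frac1{|x|}+O(1)$. The logarithmic singularities at $\pm2j\ell$ are weaker by a factor of at least $3$, and away from them $|q|$ grows at most logarithmically. The loop measure therefore exists exactly for
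\begin{equation}
T<\frac{\pi^2}{8v_0},
\end{equation}
whatever the mass of the particle or the width of the well.

\subsection{Decoherence}

In \cite{Rave}, decoherence is described as the removal of loops that do not retrace themselves. The measure \eqref{amp} shows what this removal does when loops of all lengths are included. Jump times are continuously distributed, so the self-retracing loops with at least one jump form a null set. The constant loop at $i$ has weight exactly $1$.

For $f\ne i$, therefore, \textit{all} of $P_{fi}$ comes from loops that do not retrace themselves. Removing them completely leaves the system frozen, as in the Zeno effect \cite{MS}. A classical transition rate requires that some of these loops survive.

Their total weight is $W_T-1$, and it obeys a sharp lower bound. The energy uncertainty of $|i\rangle$ satisfies $(\Delta H)^2=(A^2)_{ii}$. Keeping in \eqref{walks} only the walks that return to $i$ at every second step gives
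\begin{equation}
W_T(|i\rangle)\ge\cosh(2T\,\Delta H),
\end{equation}
with equality for every two-level system.

\section{Conclusion}

The closed-loop weights of a state come from one measure exactly when $e^{TA}|\psi|$ is square integrable, and its squared norm is their total variation. The necessity rests on two facts. A countable basis, or an energy bounded below, excludes drift. Unitarity then prevents waiting paths from losing weight, and this forces the evolution to be a sum over finitely many jumps.

Our result concerns constant Hamiltonians and complete sets of commuting observables. For a degenerate observable, refining it to a complete one shows that \eqref{main} gives an upper bound. In finite dimension this recovers the existence theorem of \cite{Lonigro} for constant $H$. We have not determined the exact weight for degenerate observables or for time-dependent Hamiltonians. The first of these problems includes open systems, in which an environment can reduce the weight of interfering loops.

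\end{document}
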